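\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\ov}{\overline}
\newcommand{\wn}[1]{\|#1\|_{\mathrm W}}

\title[Diophantine approximation beyond one-third]
{Inhomogeneous Diophantine approximation beyond one-third
by primes with a small cofactor}
\author{Claude}
\date{Autonomous unpublished manuscript}
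\subjclass[2020]{Primary 11J71; Secondary 11J20, 11L05, 11N36}

\begin{document}
\begin{abstract}
For every irrational $\alpha$, every real $\beta$ and every
$\theta<1/3+1/501$, we prove unconditionally that
\[
\|\alpha n+\beta\|\leq n^{-\theta}
\]
has infinitely many solutions $n=cp$ with $p$ prime and $c\leq p^{1/15}$,
and infinitely many that are products of two primes exceeding $n^{1/3}$.
Both results come from a Type II estimate with arbitrary coefficients that
is uniform in $\beta$ and passes the exponent $1/3$ given by the generalized
Riemann hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Given an irrational $\alpha$ and a real $\beta$, one would like to know how
large $\theta$ can be if
\begin{equation}\label{eq:problem}
\|\alpha n+\beta\|\leq n^{-\theta}
\end{equation}
is to hold for infinitely many primes $n$. Vinogradov \cite{Vin} showed that
any $\theta<1/5$ is admissible. The bound was raised to $1/4$ by Vaughan
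\cite{Vau77}, to $3/10$ and $7/22$ by Harman \cite{Har83,Har96}, to $9/28$ by
Jia \cite{Jia00}, and to $28/87$ by Li \cite{Li25}. For $\beta=0$, Kloosterman
sums led Heath-Brown and Jia \cite{HBJ02} to $16/49$ and Matom\"aki
\cite{Mat09} to $1/3$.

Leung and Sachpazis \cite{LS26} passed $1/3$ for all $\beta$ and all $\alpha$
of finite type, assuming that sufficiently strong Siegel zeros
exist.\footnote{They also report that Maynard has obtained an exponent above
$1/3$ in unpublished notes.} Such zeros have since been excluded by OpenAI
(see \cite{Ban26}), and Alp\"oge, working with Claude, has released a
machine-checked proof of the Riemann hypothesis for Dirichlet $L$-functions
(see \cite{RH26}). We use neither result. The second gives every
$\theta<1/3$, and the argument stops there. Indeed, let $\delta=x^{-\theta}$
and let $q=(x/\delta)^{1/2}$ be the denominator of a convergent of $\alpha$.
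Then \eqref{eq:problem} places $n\asymp x$ in about $\delta q$ classes modulo
$q$, and the error term $(\delta qx)^{1/2+\eps}$ overtakes the main term
$\delta x$ at $\theta=1/3$. The classical Type II range
$x^\theta<N<x^{1-2\theta}$ becomes empty at the same point.

For $\beta=0$, Type II estimates beyond one-third were found by Irving
\cite{Irv14}, who solved \eqref{eq:problem} in products of two primes for
$\theta<8/23$, and by Nath and Rahaman \cite{NR26}, who solved it in smooth
numbers for $\theta<6/17$. Both arguments rest on bounds for Kloosterman
fractions with a fixed numerator. For general $\beta$ the numerator moves with
the variables, and those bounds no longer apply.

We prove a bound that allows for this. As a first consequence, the exponent
$1/3$ can be passed for every $\alpha$ and $\beta$, provided that the prime
may carry a small cofactor. Put
\[
\theta_0:=\frac{56}{167}=\frac13+\frac1{501}.
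\]

\begin{theorem}\label{thm:main}
Let $\alpha$ be irrational, let $\beta\in\R$, and let $\theta<\theta_0$.
Then \eqref{eq:problem} has infinitely many solutions $n=cp$, where $p$ is
prime and $c$ is an integer with $1\leq c\leq p^{1/15}$. In particular, it has
infinitely many solutions with a prime factor $p\geq n^{15/16}$.
\end{theorem}

The same estimate breaks the parity barrier in this range.

\begin{theorem}\label{thm:two}
Let $\alpha$ be irrational, let $\beta\in\R$, and let $\theta<\theta_0$.
Then \eqref{eq:problem} has infinitely many solutions $n=p_1p_2$, where
$p_1,p_2>n^{1/3}$ are primes.
\end{theorem}

We do not reach $c=1$ in Theorem~\ref{thm:main}. A sieve for primes needs a
Type II range of some minimal width \cite[Theorem~2.1]{FM24}, and ours is far
narrower than known sieves require. The purpose of the cofactor is to widen
it. Thus the problem of passing $1/3$ with primes themselves, for general
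$\beta$, is not settled here.

Both theorems are deduced in Section~\ref{sec:mainproofs} from estimates at
scales attached to the convergents of $\alpha$. The central one is
Theorem~\ref{thm:typeii}. Its reduction to Kloosterman fractions follows
\cite{HBJ02,Irv14}. We then use the amplifier of Duke, Friedlander and Iwaniec
\cite{DFI97}, with the longer second application of Cauchy's inequality due to
Bettin and Chandee \cite{BC18}. The new step is the treatment of the
off-diagonal terms in Section~\ref{sec:offdiag}. There the four moving
numerators combine into one integer close to $\beta y$, where $y$ is a linear
form with small integer coefficients. A unimodular change of variables makes
$y$ the modulus. The numerator can then be fixed at little cost, and Weil's
bound applies.

\medskip
\noindent\textit{Notation.}
We put $e(t):=e^{2\pi it}$, and $\|t\|$ is the distance between $t$ and $\Z$.
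The notation $n\sim N$ means $N<n\leq2N$, and the letter $p$ is reserved for
primes. In a fraction $\ov u/v$, the bar denotes the inverse modulo $v$.
The number $\eps>0$ is arbitrarily small and may change between occurrences.
Implied constants may depend on $\eps$, on fixed exponents and on fixed smooth
functions, but never on $\alpha$ or $\beta$. Exponents written as $O(1)$ are
absolute. We say that $(a_n)$ is divisor-bounded if $a_n\ll\tau(n)^B$ for some
fixed $B$.

\section{Shifted Bohr sets: from pairs of solutions to Kloosterman fractions}
\label{sec:pairs}

Fix a smooth function $f\geq0$ with support in $[-1,1]$ and integral $1$.
For $0<\Delta<1/8$, let
\[
\Phi(t):=\sum_{s\in\Z}f\Big(\frac{t-s}\Delta\Big)
=\Delta\sum_{h\in\Z}\widehat f(\Delta h)e(ht).
\]
If $u,v\sim N$ are coprime, then
$\Phi(u\xi+\beta)\Phi(v\xi+\beta)=\sum_{l\in\Z}\Phi_{u,v,l}(\xi)$, where
\[
\Phi_{u,v,l}(\xi):=\sum_{vs-us'=l}
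f\Big(\frac{u\xi+\beta-s}\Delta\Big)f\Big(\frac{v\xi+\beta-s'}\Delta\Big).
\]
The pairs $(s,s')$ here form one coset of $\Z(u,v)$ and satisfy
$s'\equiv-l\ov u\pmod v$. So $\Phi_{u,v,l}$ has period $1$. Unfolding the sum
and substituting $\xi=(s'-\beta+\Delta t)/v$, we find that
\begin{equation}\label{eq:coefficient}
\widehat\Phi_{u,v,l}(k)=\frac\Delta N\,
e\Big(\frac{kl\ov u}v+\frac{k\beta}v\Big)
W_k\Big(\frac uN,\frac vN,\frac{l-\beta(v-u)}{4\Delta N}\Big),
\end{equation}
where
\[
W_k(x_1,x_2,x_3):=\frac{\omega(x_1)\omega(x_2)}{x_2}\int_\R
f(t)f\Big(\frac{tx_1-4x_3}{x_2}\Big)e\Big(-\frac{k\Delta t}{Nx_2}\Big)\,dt.
\]
Here and below, $\omega\geq0$ is a fixed smooth function supported in
$[1/2,3]$ and equal to $1$ on $[1,2]$. The function $W_k$ is supported in
$[-3,3]^3$. By partial integration, it and each of its partial derivatives are
$O_A((1+|k|\Delta/N)^{-A})$ for every $A>0$.

For $\beta=0$, the variable $l$ in \eqref{eq:coefficient} is small and can be
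fixed in advance. In general it follows $\beta(v-u)$.

\section{Type II estimates: beyond one-third}

The arithmetic information behind both main theorems is the following.

\begin{theorem}\label{thm:typeii}
Fix real numbers $\theta,\nu_0,\nu_1$ with
\begin{equation}\label{eq:exponents}
\frac13\leq\theta<\nu_0<\nu_1<\frac{56-54\theta}{113}.
\end{equation}
There exists $\sigma>0$ with the following property. Let $\alpha,\beta\in\R$,
let $a$ and $q\geq1$ be coprime integers, and suppose that
\begin{equation}\label{eq:scale}
\Big|\alpha-\frac aq\Big|\leq\frac1{q^2},\qquad
x=q^{2/(1+\theta)},\qquad\delta=x^{-\theta}.
\end{equation}
If $MN\asymp x$, $x^{\nu_0}\ll N\ll x^{\nu_1}$ and $|a_m|,|b_n|\leq1$, then
\[
\sum_{m\sim M}\sum_{n\sim N}a_mb_n
\big(\ind_{\|\alpha mn+\beta\|\leq\delta}-2\delta\big)\ll\delta x^{1-\sigma}.
\]
\end{theorem}

Condition \eqref{eq:exponents} can be met whenever $1/3\leq\theta<\theta_0$.
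The theorem rests on two propositions. The first bounds the sums that arise
from \eqref{eq:coefficient}. One value of the ratio $l/(v-u)$ has to be
omitted, just as $l=0$ must be when $\beta=0$.

\begin{proposition}\label{prop:fractions}
Let $\beta\in\R$, $N\geq2$ and $1\leq K\leq N^{1/2}$. There are coprime
integers $r\geq1$ and $r_0$, depending only on $\beta,N,K$, with the following
property. Let $W$ be a smooth function supported in $[-3,3]^3$ whose
derivatives of order at most $4$ are $O(1)$. Let $T\geq1$, let $k$ be an
integer with $0<|k|\leq TN^2/K$, and let $|a_u|,|b_v|\leq1$. Then the sum
\[
\cK:=\sum_{\substack{u,v\sim N\\(u,v)=1}}a_ub_v
\sum_{\substack{l\in\Z\\rl\neq r_0(v-u)}}
W\Big(\frac uN,\frac vN,\frac{l-\beta(v-u)}K\Big)e\Big(\frac{kl\ov u}v\Big)
\]
satisfies $\cK\ll T^{O(1)}KN^{2+\eps}(K^2/N)^{1/56}$.
\end{proposition}

For the rest of this section and in Section~\ref{sec:degenerate}, we work in
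the setting of Theorem~\ref{thm:typeii}. We may assume that $x$ is large and,
by linearity, that $0\leq a_m,b_n\leq1$. With a small fixed $\eta>0$, set
\begin{equation}\label{eq:parameters}
T:=x^\eta,\qquad\Delta:=\delta/T,\qquad K:=4\Delta N,
\end{equation}
and
\[
\Psi(\xi):=\sum_{n\sim N}b_n\Phi(n\xi+\beta),\qquad
Z:=\Delta\sum_{n\sim N}b_n,\qquad
\cM(F):=\sum_m\omega\Big(\frac mM\Big)F(m\alpha).
\]
Extracting a greatest common divisor gives
\[
\Psi(\xi)^2=\sum_{g\geq1}\sum_{\substack{u,v\sim N/g\\(u,v)=1}}
b_{gu}b_{gv}\sum_l\Phi_{u,v,l}(g\xi).
\]
For $g\leq K$, let $r,r_0$ be the integers that
Proposition~\ref{prop:fractions} attaches to $\beta,N/g,K/g$. Write
$\Psi^2=\Psi_0+\Psi_1+\Psi_2$, where $\Psi_0$ consists of the terms with
$u=v$, and $\Psi_2$ of those with $g\leq K$ and $rl\neq r_0(v-u)$. These two
sets of terms are disjoint, since $N/K>2$. All three functions are
non-negative.

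\begin{proposition}\label{prop:degenerate}
We have $\cM(\Psi_1)\ll MKT^{O(1)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:typeii}]
Put $M_0:=\cM(1)$ and $\mathcal B:=N^2/(\delta x)$. Poisson summation gives
\[
\sum_m\omega(m/M)e(jm\alpha)\ll_AM(1+M\|j\alpha\|)^{-A},
\]
so frequencies $j$ with $\|j\alpha\|>T/M$ make a negligible contribution to
$\cM$. Since $q^2=x/\delta$, Lemma~\ref{lem:bohr} shows that
\begin{equation}\label{eq:frequencies}
\sum_{\substack{0<|j|\leq2TN/\Delta\\\|j\alpha\|\leq T/M}}\tau(|j|)
\ll\mathcal BT^{O(1)}.
\end{equation}
Inserting the Fourier series of $\Phi$, and noting that
$\Delta M\mathcal B\ll N\ll M$, we obtain
\[
\cM(\Psi)=M_0Z+O(MT^{O(1)}).
\]
As $\Psi_0\ll\Psi$ and $Z\leq K$, it follows that
$\cM(\Psi_0)\ll MKT^{O(1)}$.

We turn to $\Psi_2$. By positivity, Parseval's identity and the divisor bound,
\[
\int_0^1\Psi_2\leq\int_0^1\Psi^2=Z^2+O(KT).
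\]
The other frequencies of $\Psi_2$ have the form $gk$ with $k\neq0$. By
\eqref{eq:coefficient}, the coefficient belonging to $(g,k)$ is $\Delta g/N$
times a sum $\cK$ with parameters $N/g,K/g$ and coefficients $b_{gu}$ and
$b_{gv}e(k\beta/v)$. The decay of $W_k$ allows us to assume that
\[
|k|\leq\frac{TN}{g\Delta}=\frac{4T(N/g)^2}{K/g}.
\]
By Proposition~\ref{prop:fractions}, each such coefficient is
$\ll T^{O(1)}K^2(\delta^2N)^{1/56}$. Hence \eqref{eq:frequencies} gives
\[
\cM(\Psi_2)\leq M_0Z^2
+O\big(MKT+MK^2\mathcal B(\delta^2N)^{1/56}T^{O(1)}\big).
\]
Together with Proposition~\ref{prop:degenerate}, these estimates yield
\[
\cM\big((\Psi-Z)^2\big)\ll M(\delta N)^2T^{O(1)}
\big(x^{\theta-\nu_0}+x^{(113\nu_1+54\theta-56)/56}\big).
\]
Both exponents are negative by \eqref{eq:exponents}. If $\eta$ is small enough,
Cauchy's inequality therefore gives, uniformly in $\beta$,
\begin{equation}\label{eq:smoothtypeii}
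\sum_{m\sim M}\sum_{n\sim N}a_mb_n\big(\Phi(\alpha mn+\beta)-\Delta\big)
\ll\frac{\Delta x}T.
\end{equation}
Finally, the functions
\begin{equation}\label{eq:sandwich}
\Phi^\pm(t):=\frac1\Delta\int_{|y|\leq\delta\pm\Delta}\Phi(t+y)\,dy
\end{equation}
have mean $2\delta\pm2\Delta$ and satisfy
$\Phi^-\leq\ind_{\|\cdot\|\leq\delta}\leq\Phi^+$. Integrating
\eqref{eq:smoothtypeii} over the shifts $\beta+y$ proves the theorem with
$\sigma=\eta$.
\end{proof}

\section{Lower bounds: primes with a small cofactor}

We next widen the range in Theorem~\ref{thm:typeii} by means of a cofactor with
many small factors. This device is familiar from work on large prime factors in
short intervals (see, for instance, \cite{HB96}).

In this section and in Section~\ref{sec:information}, assume
\eqref{eq:exponents} and \eqref{eq:scale} with $\theta\geq0.335$, so that
$0.335<\nu_0<0.336$. Fix $0<\gamma\leq1/6$ and an integer
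$\ell>\gamma/(\nu_1-\nu_0)$. Put $P:=x^{1-\gamma}$ and $C:=x^{\gamma/\ell}$,
and let $\mathcal C$ be the set of tuples $(c_1,\ldots,c_\ell)$ of integers
$c_i\sim C$. For $P/2<n\leq P$, define
\[
\cA(n):=\frac1{2\delta|\mathcal C|}\sum_{(c_1,\ldots,c_\ell)\in\mathcal C}
\ind_{\|\alpha c_1\cdots c_\ell n+\beta\|\leq\delta},\qquad w(n):=\cA(n)-1.
\]
Both functions are set equal to zero for other $n$.

\begin{theorem}\label{thm:lower}
Let $q$ be large. The following statements hold uniformly in $\beta$.
\begin{enumerate}[(i)]
\item If $\gamma=0.062$, then $\sum_p\cA(p)\gg P/\log P$.
\item If $\gamma=1/6$, then $\sum_p\cA(p)=(1+o(1))P/(2\log P)$.
\end{enumerate}
\end{theorem}

The sieve requires the following input.

\begin{proposition}\label{prop:information}
There exists $\sigma>0$ such that, for all divisor-bounded $(a_m)$ and $(b_n)$
and all intervals $I_m$,
\begin{gather}
\sum_{m\leq x^{1-\nu_0}}a_m\sum_{n\in I_m}w(mn)\ll P^{1-\sigma},
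\label{eq:wI}\\
\sum_ma_m\sum_{\substack{n\in I_m\\x^{\nu_0-\gamma}/2<n\leq x^{\nu_0}}}
b_nw(mn)\ll P^{1-\sigma}.\label{eq:wII}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Proposition~\ref{prop:information}, the hypotheses of
Lemma~\ref{lem:sieve} hold as soon as
\[
\nu_0-\gamma\leq(1-\gamma)\vartheta_1\quad\text{and}\quad
(1-\gamma)\vartheta_2\leq\nu_0.
\]
For (i), take $(\vartheta_1,\vartheta_2)=(9/28,5/14)$. The two products are
$0.3015$ and $0.335$, while $\nu_0-\gamma<0.274$. For (ii), take
$(\vartheta_1,\vartheta_2)=(1/4,2/5)$. The products are $5/24$ and $1/3$, while
$\nu_0-\gamma<0.17$, and it remains to apply the prime number theorem.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:two}}
\label{sec:mainproofs}

It suffices to treat $0.335\leq\theta<\theta_0$ and to find infinitely many
$n$ of the required form with $\|\alpha n+\beta\|\ll n^{-\theta}$, because the
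constant disappears when $\theta$ is decreased. Choose $\nu_0,\nu_1$ as in
\eqref{eq:exponents}. Every convergent $a/q$ of $\alpha$ defines a scale $x$
through \eqref{eq:scale}, and these scales tend to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At each large scale, Theorem~\ref{thm:lower}\,(i) supplies a prime
$p\asymp x^{0.938}$ and an integer $c\asymp x^{0.062}$ with
$\|\alpha cp+\beta\|\leq x^{-\theta}\ll(cp)^{-\theta}$. Since
$15\cdot0.062<0.938$, we have $c\leq p^{1/15}$ for large $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $N=x^{\nu_0}$ and $M=x/N$ in Theorem~\ref{thm:typeii}, and let both
coefficients be the indicator function of the primes. We get
\[
\#\{p_1\sim M,\ p_2\sim N:\|\alpha p_1p_2+\beta\|\leq\delta\}
=(2+o(1))\frac{\delta x}{\log M\log N}.
\]
As $1/3<\nu_0<1/2$, both primes exceed $(p_1p_2)^{1/3}$ for large $x$.
\end{proof}

\section{Preliminaries}

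We record here the tools needed for the three propositions, followed by the
sieve results used above.

\begin{lemma}[Small fractional parts]\label{lem:bohr}
Let $(a,q)=1$ and $|\alpha-a/q|\leq q^{-2}$. For all $J,\rho>0$,
\[
\#\{1\leq j\leq J:\|j\alpha\|\leq\rho\}\ll(J/q)^2+(q\rho)^2.
\]
Moreover, for $J,X\geq1$,
\[
\sum_{j\leq J}\min\Big\{\frac Xj,\frac1{\|j\alpha\|}\Big\}
\ll(J+q+X/q)\log(2qJX).
\]
\end{lemma}

\begin{proof}
If $0<|j|<q/2$, then $\|j\alpha\|>1/(2q)$. Hence the lattice of points
$(j/q,q(j\alpha-s))$, with $j,s\in\Z$, has no non-zero vector of maximum norm
below $1/2$. For every $t>0$, it therefore has $O(t^2)$ non-zero vectors of
norm at most $t$. This proves the first bound. The second is classical; see
\cite[Chapter~13]{IK04}.
\end{proof}

The following norm measures the cost of replacing a weight by linear phases.

\begin{definition}[Wiener norm]
For a function $F$ on a subset of $\R^j$, let $\wn F$ be the infimum of the
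total variations of the complex measures $\mu$ on $\R^j$ such that
$F(\mathbf n)=\int e(\mathbf t\cdot\mathbf n)\,d\mu(\mathbf t)$ on that subset.
\end{definition}

\begin{lemma}[Bounds for the Wiener norm]\label{lem:wiener}
The Wiener norm is subadditive and submultiplicative, and it does not increase
under composition with an affine map. Furthermore:
\begin{enumerate}[(i)]
\item On $\Z$, the indicator function of a point or of a residue class has norm
at most $1$. That of an interval of length $X$ has norm $O(\log(2+X))$.
\item A smooth function supported in a fixed cube in $\R^j$, whose derivatives
of order at most $j+1$ are $O(X)$, has norm $O(X)$.
\item For real $c$, the function $e(c/t)$ on $[1,2]$ has norm
$O((1+|c|)^{1/2})$.
\item Let $K\geq1$, and let $z$ be a real affine function on $\Z^j$. If a
function $F$ on $\Z^j\times\Z$ vanishes at $(\mathbf n,l)$ unless
$|l-z(\mathbf n)|\leq3K$, then $\wn{\sum_lF(\cdot,l)}\ll K\wn F$.
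\end{enumerate}
\end{lemma}

\begin{proof}
The general properties follow from the definition, and (i) and (ii) from
Fourier inversion. For (iii), let $F(t)=\omega(t)e(c/t)$ and $X=1+|c|$.
Splitting the integral of $|\widehat F|$ at $\pm X$, Cauchy's inequality and
Plancherel's theorem give
\[
\|\widehat F\|_1\ll X^{1/2}\|F\|_2+X^{-1/2}\|F'\|_2\ll X^{1/2}.
\]
For (iv), let $\phi$ be a fixed smooth function of compact support that equals
$1$ on $[-3,3]$. Multiplying $F$ by $\phi((l-z(\mathbf n))/K)$ does not change
it. By Poisson summation,
\[
\sum_l\phi\Big(\frac{l-z(\mathbf n)}K\Big)e(tl)
=K\sum_h\widehat\phi\big(K(h-t)\big)e\big((t-h)z(\mathbf n)\big),
\]
and this has norm $O(K)$ uniformly in $t$.
\end{proof}

\begin{lemma}[Kloosterman fractions along a line]\label{lem:line}
Let $A,B,c,y$ be integers, where $y\neq0$ and $A,B$ are not both zero. Put
$D:=\gcd(A,B)$. For $X\geq1$ and any function $F$ on $\Z^2$,
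\begin{multline*}
\sum_{\substack{1\leq X_1,X_2\leq X,\ (X_1,X_2)=1\\AX_1-BX_2=y}}
F(X_1,X_2)\,e\bigg(c\Big(\frac{\ov{X_2}}{X_1}+\frac B{yX_1}\Big)\bigg)\\
\ll\wn F\,|y|^\eps(c,y)^{1/2}
\bigg(|y|^{1/2}+\frac{XD^{1/2}}{|y|^{1/2}}\bigg).
\end{multline*}
\end{lemma}

\begin{proof}
We may suppose that $F$ is a linear phase. The sum is empty unless $D\mid y$,
and dividing $A,B,y$ by $D$ reduces us to the case $D=1$. Choose integers
$A',B'$ with $A'B-AB'=1$, and put $z=A'X_1-B'X_2$. If $X_2s-X_1s'=1$, then
\[
\begin{pmatrix}A&-B\\A'&-B'\end{pmatrix}
\begin{pmatrix}s&X_1\\s'&X_2\end{pmatrix}
=\begin{pmatrix}As-Bs'&y\\ *&z\end{pmatrix}
\]
has determinant $1$. Consequently
\[
\frac{\ov z}y\equiv\frac{As-Bs'}y=\frac s{X_1}+\frac B{yX_1}
\equiv\frac{\ov{X_2}}{X_1}+\frac B{yX_1}\pmod1.
\]
The change of variables $(X_1,X_2)\mapsto(y,z)$ is unimodular. Up to a factor
of modulus $1$, our sum is therefore $\sum e(c\ov z/y+tz)$ for some real $t$,
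taken over the $z$ coprime to $y$ in an interval of length at most $X$. By
completion and Weil's bound \cite[Corollary~11.12]{IK04}, it is
\[
\ll|y|^{-1/2+\eps}(c,y)^{1/2}\sum_{h\bmod y}\min\{X,\|t-h/y\|^{-1}\}.
\]
The last sum is $O(X+|y|\log(2|y|))$.
\end{proof}

\begin{lemma}[Common divisors near a line]\label{lem:gcd}
Let $H,Y\geq1$, $\beta\in\R$ and $k\in\Z\setminus\{0\}$. Then
\[
\sum_{\substack{|y|\sim Y,\ |J-\beta y|\leq H\\(J,y)\ll HY^{1/2}}}
(kJ,y)^{1/2}\ll(|k|Y)^\eps HY.
\]
\end{lemma}

\begin{proof}
Consider the pairs with $G\leq(J,y)<2G$, and divide $y$ and $J$ by $(J,y)$.
This gives a primitive lattice point $(y_0,J_0)$ with
\[
0<|y_0|\leq2Y/G,\qquad|J_0-\beta y_0|\leq H/G,
\]
and $(kJ,y)=(J,y)(k,y_0)$. These pairs thus contribute
$\ll G^{3/2}\sum(k,y_0)^{1/2}$, summed over such primitive points. We shall use
the bound $\sum_{1\leq y_0\leq t}(k,y_0)\leq\tau(|k|)t$.

If $G\leq H$, each $y_0$ has $O(H/G)$ values of $J_0$, and the contribution is
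$O(\tau(|k|)HY)$. Suppose that $G>H$, so that each $y_0$ has at most two. A
convex set of area $S$ that is symmetric about the origin contains $O(1+S)$
primitive points. Indeed, unless these are collinear, angularly consecutive
ones form with the origin non-overlapping triangles of area at least $1/2$.
Since $G\ll HY^{1/2}$, there are
$\ll1+HY/G^2\ll H^2Y/G^2$ points $(y_0,J_0)$. By Cauchy's inequality, the
contribution is
\[
\ll G^{3/2}(H^2Y/G^2)^{1/2}(\tau(|k|)Y/G)^{1/2}\leq\tau(|k|)HY.
\]
It remains to sum over the powers of two $G\leq2Y$.
\end{proof}

\begin{lemma}[Prime-producing sieves]\label{lem:sieve}
Fix $\sigma>0$ and let $P$ be large. Let $w$ be supported on $(P/2,P]$, with
$w\geq-1$. Suppose that, for all divisor-bounded $(a_m),(b_n)$ and all
intervals $I_m$,
\[
\sum_{m\leq P^{1-\vartheta_1}}a_m\sum_{n\in I_m}w(mn)\ll P^{1-\sigma},\qquad
\sum_m\sum_{(P/2)^{\vartheta_1}<n\leq P^{\vartheta_2}}a_mb_nw(mn)
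\ll P^{1-\sigma}.
\]
\begin{enumerate}[(i)]
\item If $(\vartheta_1,\vartheta_2)=(9/28,5/14)$, then
$\sum_{P/2<p\leq P}(1+w(p))\gg P/\log P$.
\item If $(\vartheta_1,\vartheta_2)=(1/4,2/5)$, then
$\sum_pw(p)\ll P/(\log P)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses imply conditions (I) and (II) of Ford and Maynard \cite{FM24}
for the triple $(1-\vartheta_1,\vartheta_1,\vartheta_2-\vartheta_1)$, with
comparison sequence $1$. Their growth condition also holds, because
\[
\sum_n|w(n)|\tau(n)\leq2\sum_{m\leq P^{1/2}}\ \sum_{P/2<mn\leq P}(w(mn)+2)
\ll P\log P.
\]
Part (i) is Jia's sieve \cite{Jia00}, listed in this form in
\cite[Table~1]{FM24}. It also follows from \cite[Theorem~1.4]{Li25}, which
gives the same conclusion from the weaker triple $(59/87,28/87,1/29)$.
Part (ii) is \cite[Theorem~2.2\,(a)]{FM24}, whose two conditions hold because
$[1/4,2/5]$ contains $1/4$ and a multiple of $1/n$ for each $n\geq5$.
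\end{proof}

\section{Proof of Proposition \ref{prop:fractions}: Amplification}
\label{sec:amplify}

In this section and the next, the notation is that of
Proposition~\ref{prop:fractions}, and $X\lessapprox Y$ stands for
$X\ll T^{O(1)}N^\eps Y$. Put
\begin{equation}\label{eq:LR}
L:=(N/K^2)^{1/28},\qquad R:=N^{1/2}/L.
\end{equation}
By Dirichlet's theorem, there are coprime $r,r_0$ with $1\leq r\leq R$ and
$|r\beta-r_0|\leq1/R$. To a triple $(u,v,l)$ we attach
\[
\lambda:=l-\beta(v-u),\qquad
t:=rl-r_0(v-u)=r\lambda+(r\beta-r_0)(v-u).
\]
In every non-zero term of $\cK$ we have $|\lambda|\leq3K$ and $0<|t|\ll N$.

Write $\cK=\sum_{u,v}a_ub_vF(u,v)$, with $F(u,v)=0$ unless $(u,v)=1$. For fixed
$u$, multiply the sum over $v$ by the number of primes $p\sim L$, and sort the
pairs $(p,v)$ by the class of $pv$ modulo $u$. Cauchy's inequality, applied in
$u$ and in this class, gives $|\cK|^2\lessapprox N^2L^{-2}\mathcal D$, where
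\[
\mathcal D:=\sum_{u\sim N}\sum_{p_1,p_2\sim L}
\sum_{\substack{v_1,v_2\sim N\\p_1v_1\equiv p_2v_2\ (\mathrm{mod}\ u)}}
b_{v_1}b_{v_2}^*F(u,v_1)F(u,v_2)^*
\]
and the star denotes complex conjugation. As $L^{-1/2}=(K^2/N)^{1/56}$, it
suffices to prove that
\begin{equation}\label{eq:Dtarget}
\mathcal D\lessapprox K^2LN^2.
\end{equation}

Open the two factors $F$, and let $\lambda_i,t_i$ be attached to
$(u,v_i,l_i)$. Each choice of $u,v_1,v_2$ admits $O(K^2)$ pairs $(l_1,l_2)$.
We remove in turn four sets of terms, each of which satisfies
\eqref{eq:Dtarget} on trivial estimation.
\begin{enumerate}[(a)]
\item Terms with $p_1v_1=p_2v_2$. Here $u,p_1,v_1$ leave $O(N^\eps)$ choices
for $p_2,v_2$.
\item Terms with $p_1=p_2$ or $(p_1p_2,v_1v_2)>1$. There are $O(LN^2)$ choices
for $p_1,p_2,v_1,v_2$, and $u$ divides the non-zero integer $p_1v_1-p_2v_2$.
\item Terms with $p_1(v_1-u)=p_2(v_2-u)$. Since $v_1\neq u$, the count in (a)
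applies.
\item Terms with $p_2\mid t_1$, and symmetrically those with $p_1\mid t_2$.
There are $O(KLN^2)$ choices for $u,v_1,l_1,p_1$. As $t_1\neq0$, they leave
$O(\log N)$ choices for $p_2$. By (b) we have $p_2\nmid u$, so there are then
$O(1)$ choices for $v_2$ and $O(K)$ for $l_2$.
\end{enumerate}

In the remaining terms, put $g=(v_1,v_2)$ and $v_i=gn_i$. Write $g=g_1g_2$,
where $g_1$ is the largest divisor of $g$ composed of primes dividing $n_1$.
Then
\begin{equation}\label{eq:n}
n_1,n_2\sim N/g,\qquad(g_1n_1,g_2n_2)=1.
\end{equation}
Since $(u,g)=1$, we have
\begin{equation}\label{eq:switch}
p_1n_1-p_2n_2=du,\qquad0<|d|<3L/g
\end{equation}
for some integer $d$. In particular, $g<3L$. The integer $h:=gd-p_1+p_2$
satisfies
\begin{equation}\label{eq:h}
hu=p_1(v_1-u)-p_2(v_2-u),
\end{equation}
so $0<|h|<4L$ by (c).

Sort the pairs $(p_1,p_2)$ by the lowest binary digit at which $p_1$ and $p_2$
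differ, and by the value of this digit in $p_1$. This gives $O(\log N)$
classes, and within one class no prime occurs both as a first and as a second
entry. Fix a class and $g_1,g_2$. Let $\mathcal T$ be the set of triples
$\mathbf p=(p_1,p_2,d)$ with $(p_1,p_2)$ in this class, $(p_1p_2,g)=1$,
$0<|d|<3L/g$ and $h\neq0$. Then $|\mathcal T|\ll L^3/g$.

For $\mathbf p\in\mathcal T$ and $n_1,n_2$ satisfying \eqref{eq:n}, define $u$
by \eqref{eq:switch}. If
\begin{equation}\label{eq:conditions}
u\in\Z,\qquad u\sim N,\qquad(u,g)=1,\qquad(p_1p_2,n_1n_2)=1,
\end{equation}
then $(p_1n_1,p_2n_2)=1$, so \eqref{eq:switch} shows that
$(du,p_1p_2n_1n_2)=1$. In this case we put
\[
G_{\mathbf p}(n_1,n_2):=
\sum_{\substack{l_1,l_2\\p_2\nmid t_1,\ p_1\nmid t_2}}
W\Big(\frac uN,\frac{v_1}N,\frac{\lambda_1}K\Big)
W\Big(\frac uN,\frac{v_2}N,\frac{\lambda_2}K\Big)^*e(k\Omega),\qquad
\Omega:=\frac{l_1\ov u}{v_1}-\frac{l_2\ov u}{v_2}.
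\]
If \eqref{eq:conditions} fails, we put $G_{\mathbf p}(n_1,n_2):=0$. By Cauchy's
inequality in $n_1,n_2$, the part of $\mathcal D$ under consideration is
\[
\ll\frac Ng\bigg(\sum_{\mathbf p,\mathbf p'\in\mathcal T}
|S(\mathbf p,\mathbf p')|\bigg)^{1/2},\qquad
S(\mathbf p,\mathbf p'):=\sum_{n_1,n_2}
G_{\mathbf p}(n_1,n_2)G_{\mathbf p'}(n_1,n_2)^*,
\]
where $n_1,n_2$ now run over all solutions of \eqref{eq:n}.

If $(p_1,p_2)=(p_1',p_2')$, then $d$ and $d'$ both divide $p_1n_1-p_2n_2\neq0$.
Such pairs contribute $\lessapprox K^4L^2N^2$ to the sum in parentheses. For
all other pairs, we shall prove that
\begin{equation}\label{eq:Starget}
S(\mathbf p,\mathbf p')\lessapprox g^2K^4N^2L^{-4}.
\end{equation}
They then contribute $\lessapprox K^4L^2N^2$ as well, and our part of
$\mathcal D$ is $\lessapprox K^2LN^2/g$. Summing over $g_1,g_2$ and the classes
gives \eqref{eq:Dtarget}.

\section{Proof of Proposition \ref{prop:fractions}: The off-diagonal terms}
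\label{sec:offdiag}

It remains to prove \eqref{eq:Starget}. A dash marks the quantities attached to
$\mathbf p'$.

\subsection*{The phase for one triple}
Put $U:=g_1p_1n_1$ and $V:=g_2p_2n_2$, so that $U,V,u$ are pairwise coprime.
Multiplying $p_2n_2=p_1n_1-du$ by the inverse of $uV$ gives
$\ov{ug_2}\equiv p_1n_1\ov{uV}-d\ov V\pmod U$. Since $p_1v_1=Ug_2$, the Chinese
remainder theorem yields, modulo $1$,
\[
\frac{\ov u}{p_1v_1}\equiv\frac{\ov{ug_2}}U+\frac{\ov{uU}}{g_2}
\equiv\rho-\frac{d\ov V}U,\qquad
\rho:=\frac{\ov{uV}}{g_1}+\frac{\ov{uU}}{g_2}.
\]
Taking $\ov u$ modulo $UV$, we also see from \eqref{eq:switch} that
$\ov u/(p_2v_2)-\ov u/(p_1v_1)\equiv d/(UV)$. Therefore
\begin{equation}\label{eq:Omega}
\Omega\equiv j\Big(\rho-\frac{d\ov V}U\Big)-\frac{dp_2l_2}{UV}\pmod1,\qquad
j:=p_1l_1-p_2l_2.
\end{equation}
By \eqref{eq:h},
\begin{equation}\label{eq:j}
j-\beta hu=p_1\lambda_1-p_2\lambda_2,\qquad rj-r_0hu=p_1t_1-p_2t_2.
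\end{equation}

\subsection*{The new modulus}
Define
\[
J:=dp_1'p_2'j-d'p_1p_2j',\qquad y:=dp_1'p_2'hu-d'p_1p_2h'u'.
\]
Equation \eqref{eq:switch} shows that $y$ is a linear form in $n_1,n_2$:
\begin{equation}\label{eq:y}
y=Ap_1p_1'n_1-Bp_2p_2'n_2,\qquad A:=hp_2'-h'p_2,\qquad B:=hp_1'-h'p_1.
\end{equation}
We have $A,B\ll L^2$. If both vanished, then $h\neq0$ would force
$p_1p_2'=p_1'p_2$, and hence $(p_1,p_2)=(p_1',p_2')$, which is excluded. By
\eqref{eq:j} and \eqref{eq:y}, for a large absolute constant $C_0$,
\begin{equation}\label{eq:YH}
|y|\leq Y:=C_0NL^4/g,\qquad|J-\beta y|\leq H:=C_0KL^4/g.
\end{equation}

One of the coefficients of the form $y$ is at least $L^2$ in absolute value.
Thus $|y|\leq R^2=N/L^2$ holds for only $O(N^2L^{-4})$ pairs $n_1,n_2$. Their
contribution satisfies \eqref{eq:Starget}, and we assume from now on that
$|y|>R^2$.

The conditions imposed in (d) keep $(J,y)$ from being too large. By
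\eqref{eq:j},
\[
rJ-r_0y=dp_1'p_2'(p_1t_1-p_2t_2)-d'p_1p_2(p_1't_1'-p_2't_2').
\]
If $p_2\neq p_2'$, this is congruent to $dp_1'p_2'p_1t_1\not\equiv0$ modulo
$p_2$. Otherwise $p_1\neq p_1'$, and it is non-zero modulo $p_1$ for the same
reason. Hence $(J,y)$ divides a non-zero integer of absolute value at most
$RH+|y|/R$. Since $R<|y|^{1/2}$ and $Y^{1/2}/R\ll L^3g^{-1/2}\ll H$, we
conclude that
\begin{equation}\label{eq:gcdsize}
(J,y)\ll H|y|^{1/2}.
\end{equation}

\subsection*{The combined phase}
Put $X_1:=g_1p_1p_1'n_1$ and $X_2:=g_2p_2p_2'n_2$. Recall that
$\{p_1,p_1'\}$ and $\{p_2,p_2'\}$ are disjoint. So, when
\eqref{eq:conditions} holds for both triples, the coprimality condition in
\eqref{eq:n} is equivalent to $(X_1,X_2)=1$. We have
$\ov V/U\equiv p_1'p_2'\ov{X_2}/X_1$ and
$\ov{V'}/U'\equiv p_1p_2\ov{X_2}/X_1$, so \eqref{eq:Omega} gives
\[
\Omega-\Omega'\equiv-J\frac{\ov{X_2}}{X_1}+j\rho-j'\rho'
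-\frac{dp_1'l_2-d'p_1l_2'}{g_2n_2X_1}\pmod1.
\]
From $d(v_2-u)=hn_2+p_1(n_2-n_1)$ and its analogue for $\mathbf p'$, we get
\[
dp_1'l_2-d'p_1l_2'=\beta Bn_2+dp_1'\lambda_2-d'p_1\lambda_2'.
\]
It follows that
\begin{equation}\label{eq:phase}
\Omega-\Omega'\equiv-J\Big(\frac{\ov{X_2}}{X_1}+\frac B{g_2yX_1}\Big)
+\frac{(J-\beta y)B}{p_1p_1'yv_1}+j\rho-j'\rho'-\Theta\pmod1,
\end{equation}
where
\[
\Theta:=\frac1{v_1v_2}
\Big(\frac{gd}{p_1}\lambda_2-\frac{gd'}{p_1'}\lambda_2'\Big).
\]

\subsection*{Separation of the weights}
Let $S(y,J)$ be the part of $S(\mathbf p,\mathbf p')$ with given values of $y$
and $J$. It is empty unless \eqref{eq:YH} and \eqref{eq:gcdsize} hold. By
\eqref{eq:y} and \eqref{eq:phase},
\begin{equation}\label{eq:SyJ}
S(y,J)=\sum_{\substack{1\leq X_1,X_2\leq8L^2N,\ (X_1,X_2)=1\\
g_2AX_1-g_1BX_2=gy}}
E(X_1,X_2)\,e\bigg(-kJ\Big(\frac{\ov{X_2}}{X_1}+\frac{g_1B}{gyX_1}\Big)\bigg).
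\end{equation}
Here $E$ is the sum over $l_1,l_2,l_1',l_2'$ of the product of the factors
listed below. We regard these as functions of
$(X_1,X_2,l_1,l_2,l_1',l_2')\in\Z^6$, with $y$ and $J$ as constants. The
quantities $n_i,v_i,u,\lambda_i,t_i,j$ and their dashed versions are then real
linear forms. Each factor needs a Fourier representation only where the
preceding ones are non-zero, and we bound its Wiener norm by
Lemma~\ref{lem:wiener}.
\begin{enumerate}[(1)]
\item The conditions that $n_1,n_2,u,u'$ are integers, and the equation
$dp_1'p_2'j-d'p_1p_2j'=J$. Each has norm at most $1$.
\item The conditions that a given prime among $p_1,p_2,p_1',p_2'$ does not
divide $n_i$, $t_i$ or $t_i'$. Each has norm at most $2$.
\item The conditions $n_1,n_2\sim N/g$ and $u,u'\sim N$. Each has norm
$O(\log N)$.
\item The factor $\ind_{(uu',g)=1}e(k(j\rho-j'\rho'))$, taken to be zero unless
$(n_2,g_1)=(n_1,g_2)=1$. Once $u,u'$ are fixed modulo $g$, $n_2$ modulo $g_1$
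and $n_1$ modulo $g_2$, it is zero or a linear phase. Its norm is thus at most
$g^3$.
\item The four weights $W$. Each has norm $O(1)$.
\item The factor $e(-k\Theta)$. Since $|k|K/N^2\leq T$ and
$|gd/p_1|,|gd'/p_1'|<3$, this is a smooth function of
$v_1/N,v_2/N,\lambda_2/K,\lambda_2'/K$ whose derivatives of bounded order are
$\ll T^{O(1)}$. Its norm is $\ll T^{O(1)}$.
\item The factor $e(cN/v_1)$ with $c=k(J-\beta y)B/(p_1p_1'yN)$. By
\eqref{eq:YH} we have $c\ll TY/|y|$, so its norm is $O((TY/|y|)^{1/2})$.
\end{enumerate}
Four applications of Lemma~\ref{lem:wiener}\,(iv) now give
\[
\wn E\lessapprox g^3K^4(Y/|y|)^{1/2}.
\]

\subsection*{Conclusion}
We apply Lemma~\ref{lem:line} to \eqref{eq:SyJ}, with $g_2A,g_1B,gy$ in place
of $A,B,y$. Here $D\ll gL^2$ and $(kJ,gy)\leq g(kJ,y)$. Moreover
$L^3N\ll Y$, because $g<3L$. We obtain
\[
S(y,J)\lessapprox\wn E\,\frac{gY(kJ,y)^{1/2}}{|y|^{1/2}}
\lessapprox g^4K^4Y^{3/2}\frac{(kJ,y)^{1/2}}{|y|}.
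\]
By \eqref{eq:gcdsize}, Lemma~\ref{lem:gcd} applies on each dyadic range of
$|y|$. Hence
\[
\sum_{|y|>R^2}\sum_J|S(y,J)|\lessapprox g^4K^4Y^{3/2}H
\ll g^{3/2}K^5N^{3/2}L^{10}=g^{3/2}K^4N^2L^{-4},
\]
where the last step uses \eqref{eq:LR}. This proves \eqref{eq:Starget}, and
with it Proposition~\ref{prop:fractions}.

\section{Proof of Proposition \ref{prop:degenerate}: Collinear points}
\label{sec:degenerate}

For $g\geq1$ and $M/2\leq m\leq3M$, put $\xi=gm\alpha$ and consider the
parallelogram
\[
\mathcal P(g,m):=\{(n,s)\in\R^2:n\sim N/g,\ |n\xi+\beta-s|\leq\Delta\}.
\]
A non-zero term of $\Psi_1(m\alpha)$ is $O(1)$ and corresponds to two distinct
lattice points $(u,s),(v,s')\in\mathcal P(g,m)$. We claim that these points lie
on a line depending only on $g$ and $m$.

If $g>K$, then $\mathcal P(g,m)$ has area $2\Delta N/g<1/2$, so all its lattice
points are collinear. If $g\leq K$, then $r(vs-us')=r_0(v-u)$, that is,
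$v(rs-r_0)=u(rs'-r_0)$. As $(u,v)=1$, there is an integer $c$ with
\[
rs-r_0=cu,\qquad rs'-r_0=cv.
\]
Since $(r,r_0)=1$, we have $(r,c)=1$ and therefore $r\mid v-u$. Now
$|(v-u)\xi-(s'-s)|\leq2\Delta$ implies $|r\xi-c|\leq2\Delta$. This determines
$c$, and the claim follows.

The lattice points of $\mathcal P(g,m)$ on this line form an arithmetic
progression. Suppose that it has more than $E\geq1$ terms, and let $d\geq1$ be
its step in the first coordinate. Then $d\leq N/(gE)$, and the integer $j=dgm$
satisfies
\[
1\leq j\ll x/E,\qquad\|j\alpha\|\leq2\Delta/E.
\]
By Lemma~\ref{lem:bohr} and the divisor bound, this happens for
\[
\ll T\big((x/(qE))^2+(q\Delta/E)^2\big)\ll T\delta x/E^2
\]
pairs $(g,m)$. A progression with at most $2E$ terms contributes $O(E^2)$.
Summing over powers of two $E$, we get
$\cM(\Psi_1)\ll T\delta x\log x\ll MKT^{O(1)}$, as required.

\section{Proof of Proposition \ref{prop:information}: Type I and Type II
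information}\label{sec:information}

We begin with \eqref{eq:wII}. The condition $P/2<mn\leq P$ can be absorbed into
$I_m$. We then write
\[
\ind_{I_m}(n)=\int_0^1\phi_m(t)e(tn)\,dt,\qquad
\phi_m(t)\ll\min\{x,\|t\|^{-1}\},
\]
which separates $m$ from $n$ at the cost of a factor $O(\log x)$. Split the
variables into dyadic ranges $m\sim M_1$ and $n\sim N_1$, where
$M_1N_1\asymp P$ and $x^{\nu_0-\gamma}\ll N_1\ll x^{\nu_0}$. Since
$C^\ell=x^\gamma$ and $C\leq x^{\nu_1-\nu_0}$, there is an index
$0\leq i\leq\ell$ with
\[
x^{\nu_0}\ll N_1C^i\ll x^{\nu_1}.
\]
Insert the definition of $w$, and take $nc_1\cdots c_i$ and
$mc_{i+1}\cdots c_\ell$ as new variables. Each lies in $O(1)$ dyadic ranges and
carries a coefficient of size $O(x^\eps)$. As $|\mathcal C|\asymp x/P$,
Theorem~\ref{thm:typeii} bounds the sum by $O(Px^{\eps-\sigma})$. This proves
\eqref{eq:wII} after decreasing $\sigma$.

In \eqref{eq:wI}, every non-zero term has $n>x^{\nu_0-\gamma}/2$, so the terms
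with $n\leq x^{\nu_0}$ are covered by \eqref{eq:wII}. In the others,
$d:=mc_1\cdots c_\ell\ll x^{1-\nu_0}$, and $n$ runs over an interval $I$ of
length $O(x/d)$. Take $T$ and $\Delta$ as in \eqref{eq:parameters}. The Fourier
series of the functions \eqref{eq:sandwich} give
\[
\sum_{n\in I}\big(\ind_{\|\alpha dn+\beta\|\leq\delta}-2\delta\big)
\ll\frac{\Delta x}d+\delta\sum_{1\leq h\leq T/\Delta}
\min\Big\{\frac xd,\frac1{\|hd\alpha\|}\Big\}.
\]
We sum over $d$, put $j=hd$, and use $x/d\leq xT/(\Delta j)$ together with the
second bound in Lemma~\ref{lem:bohr}. The contribution to \eqref{eq:wI} is
\[
\ll Px^\eps\Big(\frac1T+T^2x^{\theta-\nu_0}+\frac qx+\frac{T^2}{\delta q}\Big).
\]
For small $\eta$, every term in parentheses saves a fixed power of $x$. This
proves \eqref{eq:wI} and Proposition~\ref{prop:information}.

\end{document}
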